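\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\DS}{\mathbf{DS}}
\newcommand{\Sum}{\mathrm{Sum}}
\newcommand{\ch}{\mathit{ch}}

\begin{document}

\title{Summarizing Negotiations with Shared Data:\\ A Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study sound deterministic negotiations whose outcomes act on finite shared data, so that concurrent outcomes need not commute. For every finite monoid of transformers we determine the complexity of summarization: it is polynomial if the monoid belongs to the class $\DS$, and PSPACE-complete otherwise. As a consequence, every fixed $\Pi_2$ or two-variable first-order specification can be verified in polynomial time, for sound deterministic negotiations and for sound free-choice workflow nets.
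\end{abstract}

\section{Introduction}

A concurrent system can have exponentially many states, and a basic goal of verification is to find out which questions can be answered without visiting them. Esparza and Desel proposed {\em negotiations} as a model in which to pursue this goal \cite{ED13}. Agents meet in atoms, agree on an outcome, and move on to further atoms. The {\em summary} of a negotiation describes the overall effect of its complete executions. For sound deterministic negotiations it can be computed in polynomial time, as shown in \cite{ED13} for the acyclic case and in \cite{ED14,DEH19} in general.

These results rest on one assumption: an outcome changes only the states of its own parties. Concurrent outcomes then commute, and one interleaving can stand for all. The most general polynomial-time result we know, due to Esparza, Muscholl and Walukiewicz \cite{EMW17}, keeps this assumption under the name of Mazurkiewicz invariance. The assumption fails when concurrent agents update the same document, or when a monitor observes the order of their actions. Some particular order-sensitive properties, such as races and gen/kill patterns, are known to be tractable \cite{EKMW18,EMW17}, while arbitrary regular properties lead to a PSPACE-complete problem \cite{MW22}.

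In this paper we locate the border. We let outcomes carry elements of an arbitrary fixed finite monoid $M$, with no commutation assumption, and ask for the products of all complete executions. The number of agents is unbounded, and cycles are allowed. We prove that the problem is {\em polynomial if $M$ lies in the class $\DS$, and PSPACE-complete otherwise}. The class $\DS$ is large: it contains all finite groups and all finite commutative, idempotent or $\J$-trivial monoids, and it is closed under direct products. A monoid lies outside $\DS$ exactly when two of its elements behave like acquiring and releasing a lock. So a lock is the only obstacle, and a single one suffices.

The algorithm yields polynomial model checking for entire logics, and it transfers to sound free-choice workflow nets. Its special case without choices or cycles extends a dichotomy of Amarilli and Paperman on topological sorting \cite{AP18} from aperiodic monoids to all finite monoids.

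The algorithm has to search through choices and interleavings together. We first show that every product is obtained by an execution that consists of boundedly many {\em phases}, each run in a canonical order. We then pick such an execution that does as little as possible in its early phases. Away from boundedly many places, each of its atoms takes place as late as it can, in a phase given by a simple fixed point. This leaves only polynomially many situations to consider.

Section~\ref{sec:model} presents the model. Section~\ref{sec:problem} states the dichotomy and proves the lower bound. Section~\ref{sec:trees} describes executions by trees, and Section~\ref{sec:sched} divides them into phases. Section~\ref{sec:alg} gives the algorithm, and Section~\ref{sec:cons} its consequences and limits. Open questions and related work are in Section~\ref{sec:conc}.

\section{Negotiations with Shared Data: Syntax and Semantics}
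\label{sec:model}

We use the deterministic negotiations of \cite{ED13}. Let $A$ be a finite set of {\em agents}. An {\em atom} $n$ has a nonempty set $P_n\subseteq A$ of {\em parties} and a finite nonempty set $R_n$ of {\em outcomes}. A {\em step} is a pair $(n,r)$ with $r\in R_n$.

\begin{definition}
A {\em deterministic negotiation} $\N=(N,n_0,n_f,\X)$ consists of a finite set $N$ of atoms, initial and final atoms $n_0,n_f\in N$ with $P_{n_0}=P_{n_f}=A$, and a function $\X$ defined for $n\in N$, $p\in P_n$ and $r\in R_n$. If $n=n_f$ then $\X(n,p,r)=\bot$. Otherwise $\X(n,p,r)$ is an atom that has $p$ as a party.
\end{definition}

The {\em graph} of $\N$ has a {\em $p$-edge} from $n\neq n_f$ to each atom $\X(n,p,r)$. We call $\N$ {\em acyclic} if this graph is acyclic. The size of $\N$, including its agents, is denoted by $|\N|$.

\subsection{Semantics}

A {\em marking} is a map $x\colon A\to N\cup\{\bot\}$, and we say that $p$ {\em is at} $x(p)$. The marking {\em enables} $n$ if all parties of $n$ are at $n$. Any step $(n,r)$ can then occur, and it moves each $p\in P_n$ to $\X(n,p,r)$. All agents are at $n_0$ in the initial marking, and at $\bot$ in the final one. A {\em completion} of $x$ is a sequence of steps leading from $x$ to the final marking. A {\em large step} is a completion of the initial marking.

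\begin{definition}
$\N$ is {\em sound} if each reachable marking has a completion and each atom occurs in some large step.
\end{definition}

Adjacent steps without a common party can be swapped. Sequences related by such swaps are {\em equivalent}, and they lead to the same marking. Determinism gives the following fact.
\begin{itemize}
\item[($\dagger$)] Suppose $x$ enables $n$, and $\sigma$ leads from $x$ to a marking that does not. Then $\sigma$ contains a step of $n$, and the first such step can be swapped to the front.
\end{itemize}

\subsection{Shared data}

Let $M$ be a finite monoid, for instance a monoid of relations on a finite set of shared states. A {\em labelling} $\lambda$ assigns an element of $M$ to each step. For a sequence $\sigma$ of steps, $\lambda(\sigma)$ is the product of their labels.

As an example, let two agents share a bit. One resets it while the other concurrently flips it. The two interleavings are equivalent, but they leave different values in the bit. An analysis that fixes a scheduler misses one of them.

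\section{The Summarization Problem}
\label{sec:problem}

\begin{definition}
The {\em summary} of $(\N,\lambda)$ is the set $\{\lambda(\sigma)\mid\sigma\text{ is a large step}\}$. The problem $\Sum(M)$ asks, given a sound deterministic negotiation $\N$, a labelling $\lambda$ in $M$, and $z\in M$, whether $z$ is in the summary.
\end{definition}

Since $M$ is fixed, solving $\Sum(M)$ amounts to computing the summary, that is, a one-atom negotiation with the same possible effects. If $M$ consists of relations, the union of the summary is the summary transformer in the sense of \cite{ED13}; to treat one final outcome, delete the others. If the shared states are the elements of $M$, acted on by right multiplication, this transformer also determines the summary.

\subsection{The dichotomy}

Fix $\omega\geq1$ such that $a^\omega$ is idempotent for all $a\in M$. We call $a$ a {\em factor} of $e$ if $e\in MaM$. A $\J$-class is a maximal set of elements that are factors of each other.

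\begin{definition}
$M$ belongs to $\DS$ if, for all $a,b\in M$ with $bab=b$, the element $b^2$ is a factor of $b$.
\end{definition}

A standard equivalent condition is that every $\J$-class containing an idempotent is closed under multiplication \cite[Chapter~8]{Almeida}. The monoid of all functions on one bit is in $\DS$. For a monoid outside $\DS$, let $b$ acquire a lock and $a$ release it, and let any misuse lead to a permanent error. Then $bab=b$, but nothing can repair $b^2$.

\begin{theorem}
\label{thm:main}
Let $M$ be a finite monoid.
\begin{itemize}
\item[(a)] If $M\in\DS$, then $\Sum(M)$ can be solved in polynomial time.
\item[(b)] If $M\notin\DS$, then $\Sum(M)$ is PSPACE-complete, and it is NP-complete for acyclic negotiations. This holds even if all atoms except $n_0$ and $n_f$ have only one party.
\end{itemize}
\end{theorem}

We prove (b) now, and (a) in Sections~\ref{sec:trees}--\ref{sec:alg}.

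\subsection{One lock is hard}
\label{sec:hard}

\begin{proof}[of Theorem~\ref{thm:main}(b)]
We can guess a large step while storing only a marking and a product, so the problem is in PSPACE. In an acyclic negotiation no atom occurs twice, so the problem is then in NP.

\medskip\noindent{\em The problem we reduce from.}
Given finite automata $C_0,C_1,\dots,C_\ell$ over a set $\{1,\dots,\mu\}$ of {\em messages}, decide whether $C_0$ accepts an interleaving of words accepted by $C_1,\dots,C_\ell$. We call $C_0$ the {\em controller} and the other automata {\em cells}.

This problem is PSPACE-hard. To simulate a linearly bounded automaton, use messages $(i,\gamma,\gamma')$, meaning that tape cell $i$ contains $\gamma$ and is overwritten by $\gamma'$. The automaton $C_i$ reads the messages about cell $i$ and checks them against its contents. The controller tracks the state and head position, and checks acceptance. For acyclic automata the problem is NP-hard: simulate a nondeterministic polynomial-time machine, add time stamps to the messages, and let each automaton require increasing stamps. We may assume that each automaton accepts some word and that all its states lie on accepting runs.

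\medskip\noindent{\em The construction.}
Choose $a,b\in M$ such that $bab=b$ and $b\notin Mb^2M$. Let $H=8\mu+2$. For a message $j$, put $\delta=4j$. The {\em code} of $j$ is
\[
a^H\,b^\delta a^\delta\,b^H\ \text{ in a cell},\qquad\qquad
b^H\,a^\delta b^\delta\,a^H\ \text{ in the controller}.
\]
Each automaton becomes an agent, and its states become atoms with this agent as sole party. The only outcome of $n_0$ is labelled $b$ and sends each agent to its initial state. Each transition becomes an outcome that leads to the target state through a chain of private atoms spelling the code of its message. Accepting states have a further outcome leading to $n_f$. All remaining labels are $1$. This negotiation is deterministic and sound, and it is acyclic if the automata are.

A large step spells a word $bw$, where $w$ has as many $a$'s as $b$'s. If $w\in(ab)^*$, its product is $b$. Otherwise $bw$ contains $bb$, so its product is not $b$. It therefore suffices to show that some large step has $w\in(ab)^*$ if and only if the automata form a positive instance.

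The two codes of a message differ in every position, so they can be interleaved to $(ab)^{2H+2\delta}$. This proves the ``if'' direction.

\medskip\noindent{\em Alternation forces the messages to match.}
Let $w\in(ab)^*$. At each moment, the {\em height} $g_i$ of cell $i$ is the number of $a$'s minus the number of $b$'s it has produced. For the controller, let $g_0$ be the number of $b$'s minus the number of $a$'s. All these numbers lie in $[0,H]$, and at all times
\[
g_0\ \leq\ g_1+\dots+g_\ell\ \leq\ g_0+1 .
\]
A {\em dip} is the time interval from the moment a cell finishes the part $a^H$ of a code to the moment it finishes the part $a^\delta$. During a dip its height is at least $4\mu+2$. The heights sum to at most $H+1$, so dips are pairwise disjoint.

In an interval that meets none of its dips, a cell produces a word of $b^*a^*$, so its height is greatest at an endpoint. Hence:
\begin{itemize}
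\item[($*$)] If an interval meets no dip of a set of cells, and their total height is at most $1$ at both endpoints, then it is at most $2$ throughout.
\end{itemize}

Consider a dip of cell $i$ with parameter $\delta$. At both endpoints $g_i=H$, so ($*$) applies to the other cells. Thus $g_i-1\leq g_0\leq g_i+2$ during the dip. It follows that $g_0\geq H-1$ at both endpoints, while the minimum of $g_0$ lies in $[H-\delta-1,H-\delta+2]$. This minimum is positive and less than $H-1$. So during the dip the controller switches from $a$ to $b$ at a positive value of $g_0$. This happens only in the middle of a code, where $g_0=H-\delta'$ for the parameter $\delta'$ of that code. Since $\delta$ and $\delta'$ are multiples of $4$, they are equal.

We have assigned to each dip a code of the controller for the same message. As dips are disjoint, the assignment is injective and preserves order. It is also surjective. Indeed, the total height of the cells is at most $1$ when the controller begins or ends a code, and at least $H$ at some moment in between. By ($*$) this interval meets a dip. The dip contains neither endpoint, so it lies inside the interval and is assigned to this code. Hence the messages of the controller are an interleaving of those of the cells.
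\qed
\end{proof}

\section{Blocks and Trees}
\label{sec:trees}

From now on $\N$ is sound and deterministic. This section describes its large steps, up to equivalence, by trees. The results are versions of the structure theorems of \cite{EKMW18,EMW17}. We prove them in the form we need.

\begin{lemma}
\label{lem:dom}
Every closed walk in the graph of $\N$ has an atom whose parties include those of all atoms of the walk.
\end{lemma}
\begin{proof}
Let $C$ be the set of atoms of the walk; note that $n_f\notin C$. Take a large step in which an atom of $C$ occurs. Let $c$ be the atom of the last such occurrence, and $x$ the marking just before it. Suppose that some $c'\in C$ has a party $q\notin P_c$.

Consider the reachable markings $y$ in which some agent is at an atom of $C$, and for which a path of $q$-edges leads from $y(q)$ to $n_f$ avoiding $C$. The marking $x$ is one of them. Choose one whose path is shortest.

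By soundness, an atom at which an agent waits can always be made enabled. So from $y$ we can follow the walk edge by edge until $c'$ is enabled, with some agent at an atom of $C$ at all times. Since $y(q)\notin C$, the agent $q$ moves on the way. Its first step is at the atom $y(q)$, which is not $n_f$ because an agent is waiting in $C$. Stop at this step and take the outcome prescribed by the path. The agent waiting in $C$ does not move, so we obtain a marking with a shorter path, a contradiction.
\qed
\end{proof}

\begin{lemma}
\label{lem:unique}
Let $x,y$ be reachable markings. If every atom enabled at $x$ or at $y$ has a party $p$ with $x(p)=y(p)$, then $x=y$.
\end{lemma}
\begin{proof}
We use induction on the length of a shortest completion of $x$. Suppose both markings enable some atom $n$. By ($\dagger$), a shortest completion of $x$ begins with a step of $n$. Execute this step at both markings. The set of agents on which they agree does not change, and every newly enabled atom has a party in $P_n$. By induction the new markings are equal, so $x=y$.

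Otherwise the sets $E_x,E_y$ of enabled atoms are disjoint. If both are empty, then both markings are final. If not, take $n\in E_x\cup E_y$, say $n\in E_x$, and $p\in P_n$ with $y(p)=n$. Consider the first occurrence of $n$ in a completion of $y$. Any step whose atom is not in $E_y$ has a party that moved earlier. Tracing such moves backwards gives a nonempty path from an atom of $E_y$ to $n$. Only its last atom has the party $p$, since $p$ was waiting at $n$.

Every atom of $E_x\cup E_y$ is thus the end of such a path starting in $E_x\cup E_y$. Some of these paths form a closed walk, and each atom of this walk lacks a party of another. This contradicts Lemma~\ref{lem:dom}.
\qed
\end{proof}

\begin{definition}
Let $m$ be an atom. An atom $n$ is {\em within} $m$ if $P_n\subseteq P_m$. An {\em $m$-sequence} is a sequence of steps of atoms within $m$ that can occur from a marking enabling $m$. It is an {\em $m$-block} if afterwards no atom within $m$ is enabled. The set of atoms occurring in $m$-blocks is $N_m$.
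\end{definition}

These notions do not depend on the marking chosen. By soundness, the $n_0$-blocks are exactly the large steps.

\begin{lemma}
\label{lem:exit}
Let $m$ be an atom.
\begin{itemize}
\item[(a)] Every $m$-sequence extends to an $m$-block.
\item[(b)] All $m$-blocks leave an agent $p\in P_m$ at the same place $F(m,p)\in N\cup\{\bot\}$.
\item[(c)] If $n\in N_m$, then $N_n\subseteq N_m$, and $\X(n,p,r)\in N_m\cup\{F(m,p)\}$ for all $p\in P_n$ and $r\in R_n$.
\item[(d)] $F(m,p)\notin N_m$ for all $p\in P_m$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a reachable marking enabling $m$. For (a), execute the sequence and choose a completion. As long as an atom within $m$ is enabled, use ($\dagger$) to take a step of it out of the completion and execute that step. This terminates because the completion gets shorter.

For (b), the markings reached by two $m$-blocks agree outside $P_m$, and every atom they enable has a party outside $P_m$. By Lemma~\ref{lem:unique} they are equal.

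For (c), take an $m$-sequence that enables $n$, append an $n$-block or the step $(n,r)$, and apply (a) and (b). If (d) failed, then by (c) the agent $p$ could never leave $N_m$ after reaching $m$, contradicting soundness.
\qed
\end{proof}

Fix an order on the atoms. For each step $(m,r)$ we build a list $\ch(m,r)$ as follows. Put each $p\in P_m$ at $\X(m,p,r)$. While some atom within $m$ is enabled, append the first such atom $n$ to the list, and move each $p\in P_n$ to $F(n,p)$. This has the effect of executing an arbitrary $n$-block.

No atom is listed twice. Otherwise, following one of its parties $p$ gives a cycle of atoms $n_1,\dots,n_j,n_{j+1}=n_1$ with $n_{i+1}=F(n_i,p)$. By Lemma~\ref{lem:exit}(c), after reaching $n_1$ the agent $p$ could never leave $\bigcup_iN_{n_i}$. So the list has length at most $|N|$.

\begin{definition}
An {\em $m$-tree} is a finite ordered tree whose nodes carry steps. The root carries a step of $m$, and the atoms of the children of a node carrying $(n,r)$ form the list $\ch(n,r)$.
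\end{definition}

Nodes are always listed in preorder, and words like ``after'' and ``interval'' refer to this order. The subtree $T_u$ of a node $u$ is an interval. The parties of each of its nodes are parties of $u$.

\begin{lemma}
\label{lem:trees}
The preorder of an $m$-tree is an $m$-block, and every $m$-block is equivalent to the preorder of an $m$-tree. The function $F$, the lists $\ch(m,r)$ and the sets $N_m$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
The first statement follows by induction on the tree. For the second, consider an $m$-block $(m,r)\tau$, and let $\ch(m,r)=m_1\dots m_j$. Using ($\dagger$), swap steps of enabled atoms within $m_1$ to the front of $\tau$ for as long as possible. They form an $m_1$-block. Treat $m_2,\dots,m_j$ in the same way. Afterwards no atom within $m$ is enabled, so nothing of $\tau$ remains. Now apply induction to the $j$ shorter blocks.

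We compute $F$ in rounds. In each round we try to build every list $\ch(m,r)$ from the values of $F$ known so far. When we succeed, the final positions give $F(m,\cdot)$. By induction on the least height of an $m$-tree, every $F(m,\cdot)$ is eventually found. Hence each round finds a new one until all are known. Finally, $N_m$ is the closure of $\{m\}$ under the lists $\ch$.
\qed
\end{proof}

\section{Schedules}
\label{sec:sched}

A tree fixes the choices of an execution. We now describe its interleaving, assuming $M\in\DS$.

\subsection{Boundedly many phases suffice}

The next lemma is the only place where the algorithm uses the definition of $\DS$.

\begin{lemma}[Exchange]
\label{lem:exchange}
For every $M\in\DS$ there is a number $\kappa=\kappa(M)$ with the following property. Let $\varphi\colon\Sigma^*\to M$ be a morphism and $w_1,\dots,w_\kappa\in\Sigma^*$. For $1\leq i<j\leq\kappa+1$, let $w_{ij}$ be any word all of whose letters occur in $w_i\cdots w_{j-1}$. Then there is a nonempty family of disjoint intervals $[i,j)$, each with $j-i\geq2$, such that replacing $w_i\cdots w_{j-1}$ by $w_{ij}$ for all of them leaves $\varphi(w_1\cdots w_\kappa)$ unchanged.
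\end{lemma}
\begin{proof}
We first recall a standard property of $\DS$: if $e$ is idempotent and $f$ is a product of factors of $e$, then $(efe)^\omega=e$. Indeed, let $e=uav=u'a'v'$. The elements $veua$ and $a'v'eu'$ lie in the $\J$-class of $e$. So does their product, and therefore $aa'$ is a factor of $e$. It follows that $(efe)^\omega$ is a factor of $e$. It is thus an invertible element of the finite monoid $eMe$, and being idempotent it equals $e$.

Colour each pair $i<j$ by $(\varphi(w_i\cdots w_{j-1}),\varphi(w_{ij}))$. If $\kappa$ is large enough in terms of $M$, Ramsey's theorem gives $4\omega+3$ indices all of whose pairs have the same colour $(e,f)$. Any three of them show that $ee=e$. By the assumption on letters, $f$ is a product of factors of $e$.

Keep every second index, starting with the first. These indices delimit $2\omega+1$ consecutive intervals, each of length at least $2$, whose total product is $e$. Perform the replacement in the $\omega$ even-numbered intervals. The total product becomes $(ef)^\omega e=(efe)^\omega=e$.
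\qed
\end{proof}

The class $\DS$ is closed under direct products. We can therefore define two constants that depend only on $M$:
\[
K=\kappa(M),\qquad k=\kappa(M^K).
\]

\begin{definition}
A {\em schedule} of a tree gives each node $u$ a {\em phase} $s(u)\in\{1,\dots,K\}$, so that $s(u)\leq s(v)$ whenever $v$ comes after $u$ and shares a party with it. The {\em colour} of a node $u$ carrying $(n,r)$ is $(\lambda(n,r),s(u))$. For a colour $(a,i)$, let $\langle a,i\rangle\in M^K$ have $a$ in position $i$ and $1$ elsewhere. The {\em profile} of the scheduled tree is the product of these tuples over all nodes, in preorder.
\end{definition}

Note that $s(u)$ is the least phase in $T_u$. The {\em value} of a profile $(z_1,\dots,z_K)$ is $z_1\cdots z_K$.

\begin{lemma}
\label{lem:phases}
The summary of $(\N,\lambda)$ is the set of values of profiles of scheduled $n_0$-trees.
\end{lemma}
\begin{proof}
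Sort the nodes of a scheduled $n_0$-tree by phase, keeping the preorder within each phase. Nodes with a common party keep their relative order. So we obtain a large step, and its product is the value of the profile.

Conversely, a large step is equivalent to the preorder of an $n_0$-tree by Lemma~\ref{lem:trees}. Giving its $i$-th step the phase $i$ yields a schedule with the right value, except that it may have more than $K$ phases. In that case, let $w_i$ be the word of labels in phase $i$, and $w_{ij}$ the word of labels in phases $i,\dots,j-1$ together, both read in preorder. Merging consecutive phases always gives a schedule. By Lemma~\ref{lem:exchange}, some merges reduce the number of phases and preserve the value. Repeat until at most $K$ phases remain.
\qed
\end{proof}

\subsection{Lazy witnesses}

Fix an element $z$ of the summary. Among all scheduled $n_0$-trees with value $z$, choose $(T,s)$ for which
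\[
\big(|s^{-1}(1)|,\ |s^{-1}(2)|,\ \dots,\ |s^{-1}(K)|\big)
\]
is lexicographically least. We call it a {\em lazy witness} for $z$. The minimum exists because the lexicographic order on $\mathbb{N}^K$ is well-founded. It ranges over trees as well as schedules, so outcomes may be changed to achieve it.

\begin{definition}
A {\em context} is a pair $(n,d)$ with $n\in N$ and $d\colon P_n\to\{1,\dots,K\}$. A scheduled $n$-tree {\em meets} $d$ if, for every $p\in P_n$, all its nodes with party $p$ have phase at most $d(p)$.

Let $u$ be a node of $T$ with atom $n$. For $p\in P_n$, the {\em deadline} $d_u(p)$ is the phase of the first node after $T_u$ with party $p$, or $K$ if there is none. The {\em context of $u$} is $(n,d_u)$.

For a set $\Gamma$ of colours, a {\em $\Gamma$-improvement} of $u$ is a scheduled $n$-tree that meets $d_u$, has only colours from $\Gamma$, and has only phases greater than $s(u)$.
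\end{definition}

Replacing $T_u$ by an improvement gives a scheduled tree again. We can also improve several disjoint subtrees simultaneously. To see this, replace them from right to left: each replacement can only increase the deadlines of those still to be replaced.

\begin{lemma}
\label{lem:marks}
One can mark fewer than $k$ nodes of $T$ so that the following holds. If an interval $G$ has no marked node, $\Gamma$ is the set of its colours, and $T_u\subseteq G$, then $u$ has no $\Gamma$-improvement.
\end{lemma}
\begin{proof}
Call an interval {\em bad} if it contains a subtree $T_u$ such that $u$ has an improvement using only colours of that interval. Every interval containing a bad interval is bad.

Suppose there are $k$ disjoint bad intervals $G_1,\dots,G_k$, in this order. Choose a subtree and an improvement witnessing that each is bad. Let $w_i$ be the word of colours from the start of $G_i$ to just before $G_{i+1}$, or to the end of $T$ if $i=k$. Let $w_{ij}$ result from $w_i\cdots w_{j-1}$ by making the chosen improvements in $G_i,\dots,G_{j-1}$. This introduces no new colour. By Lemma~\ref{lem:exchange} for $M^K$, some nonempty set of the improvements preserves the profile of $T$.

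Let $i$ be the least phase of a root of a subtree replaced in this way. All removed nodes have phase at least $i$, one of them has phase $i$, and all inserted nodes have phase greater than $i$. This contradicts the choice of $(T,s)$.

Now scan $T$ from the left. Mark the last node of the shortest bad prefix, and continue with the nodes after it, until no bad prefix is left. The prefixes found are disjoint, so fewer than $k$ nodes are marked. By construction, no interval without a mark is bad.
\qed
\end{proof}

We fix these marks. A {\em gap} is a maximal interval without marked nodes.

\section{Completeness and Complexity}
\label{sec:alg}

There can be exponentially many contexts, because an atom can have many parties. We show that a lazy witness uses only contexts from a polynomial-size set that can be computed in advance. Dynamic programming over this set is then complete.

\subsection{Latest phases}

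For a context $(m,d)$ and a set $\Gamma$ of colours we define a function $h=h_{m,d,\Gamma}$ from $N_m$ to $\{0,\dots,K\}$. Intuitively, $h(n)$ is the latest phase in which $n$ can take place if we are to meet $d$ using only colours from $\Gamma$. For $p\in P_m$ write
\[
\hat h(n,p)=
\begin{cases}
h(n)&\text{if }n\in N_m,\\
d(p)&\text{if }n=F(m,p).
\end{cases}
\]
The two cases are exclusive by Lemma~\ref{lem:exit}(d). Start with $h=0$, and apply the following rule, in some fixed order, for as long as possible.

\medskip
\noindent{\bf Guard}: There are $n\in N_m$, $r\in R_n$ and $i>h(n)$ such that $(\lambda(n,r),i)\in\Gamma$ and $i\leq\hat h(\X(n,p,r),p)$ for all $p\in P_n$.

\smallskip
\noindent{\bf Action}: $h(n)\leftarrow i$ and $r_n\leftarrow r$.
\medskip

The rule is applied at most $K|N|$ times. Lemma~\ref{lem:exit}(c) shows that $\hat h(\X(n,p,r),p)$ and $\hat h(F(n,p),p)$ are defined for all $n\in N_m$, $p\in P_n$ and $r\in R_n$.

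\begin{lemma}
\label{lem:default}
If $h(n)>0$, then there is a scheduled $n$-tree that has only colours from $\Gamma$, has only phases at least $h(n)$, and meets the function $p\mapsto\hat h(F(n,p),p)$.
\end{lemma}
\begin{proof}
Consider the edges from $n'$ to $n''=\X(n',p,r_{n'})$, where $h(n')>0$ and $n''\in N_m$. The guard of the last update of $n'$ gives $h(n'')\geq h(n')$. If equality holds, then $n''$ was last updated before $n'$. So these edges form an acyclic graph.

Build an $n$-sequence by always choosing the outcome $r_{n'}$ at an atom $n'$. Every atom within $n$ that becomes enabled lies in $N_n\subseteq N_m$, and is reached from $n$ along the above edges. Hence its value of $h$ is at least $h(n)$, and its outcome $r_{n'}$ is defined. By acyclicity each agent moves only finitely often, so we arrive at an $n$-block.

By Lemma~\ref{lem:trees} this block is equivalent to the preorder of an $n$-tree. Give each node with atom $n'$ the phase $h(n')$. Phases do not decrease along the steps of any agent, so this is a schedule, and its colours are in $\Gamma$. The last step $(n',r_{n'})$ of an agent $p$ leads to $F(n,p)$, so the guard gives $h(n')\leq\hat h(F(n,p),p)$.
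\qed
\end{proof}

We return to the lazy witness. The next lemma is the key step: away from the marks, phases and deadlines can be read off from $h$.

\begin{lemma}
\label{lem:latest}
Let $v$ be a node of $T$ with context $(m,d)$, and let $S$ be a suffix of $T_v$ without marks. Let $\Gamma$ be the set of colours of the gap containing $S$ (any set if $S$ is empty), and let $h=h_{m,d,\Gamma}$. Let $u\in T_v$ have atom $n$.
\begin{itemize}
\item[(a)] If $u\in S$, then $s(u)=h(n)$.
\item[(b)] If all nodes of $T_v$ after $T_u$ are in $S$, then $d_u(p)=\hat h(F(n,p),p)$ for all $p\in P_n$.
\end{itemize}
\end{lemma}
\begin{proof}
We begin with an observation. Execute the preorder of $T$ up to and including some node of $T_v$, and suppose that the equation in (a) holds for all later nodes of $T_v$. If $p\in P_m$ is now at $n'$, then the next node with party $p$ has phase $\hat h(n',p)$, where a missing node counts as phase $K$. If that node lies in $T_v$, this is our supposition. Otherwise $n'=F(m,p)$, because $T_v$ is an $m$-block, and the phase is $d(p)$.

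Applied at the last node of $T_u$, the observation shows that (b) follows from (a) for the nodes of $T_v$ after $T_u$.

We prove (a) by induction from the end of $S$. Let $u\in S$ carry $(n,r)$. The observation, applied at $u$, gives $s(u)\leq\hat h(\X(n,p,r),p)$ for all $p\in P_n$. The colour of $u$ is in $\Gamma$. Since the rule is no longer applicable, $s(u)\leq h(n)$.

Suppose $s(u)<h(n)$. The induction hypothesis gives (b) for $u$. So the tree of Lemma~\ref{lem:default} is a $\Gamma$-improvement of $u$. But $T_u\subseteq S$, and this contradicts Lemma~\ref{lem:marks} for the gap containing $S$.
\qed
\end{proof}

\subsection{Polynomially many contexts suffice}

We define two operations on a context $(m,d)$. In both, any result containing the value $0$ is discarded.

\medskip\noindent{\bf\em Jump.} Choose a set $\Gamma$ of colours and an atom $n\in N_m$. With $h=h_{m,d,\Gamma}$, the result is the context $\big(n,\ p\mapsto\hat h(F(n,p),p)\big)$.

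\medskip\noindent{\bf\em Expansion.} Choose $r\in R_m$, and let $\ch(m,r)=m_1\dots m_j$. Choose fewer than $k$ {\em special} positions $l\in\{1,\dots,j\}$, and a phase $i_l$ for each. Choose a set of colours for each maximal run of non-special positions. Then, for $l=j,j-1,\dots,1$:
\begin{itemize}
\item[(1)] For $p\in P_{m_l}$, put $d_l(p)=i_{l'}$, where $l'>l$ is least with $p\in P_{m_{l'}}$. If there is no such $l'$, put $d_l(p)=d(p)$.
\item[(2)] If $l$ is not special, put $i_l=h_{m_l,d_l,\Gamma}(m_l)$, where $\Gamma$ is the set chosen for its run.
\end{itemize}
The expansion consists of $r$ and the list of triples $(m_l,d_l,i_l)$. It {\em produces} the contexts $(m_l,d_l)$.

\medskip
The number of sets of colours is a constant. So a context has $O(|\N|)$ jumps and $|\N|^{O(k)}$ expansions, each computable in polynomial time. Let $(n_0,K)$ denote the context of $n_0$ in which all deadlines are $K$. Let $\D$ be the set of contexts obtainable from it by at most $2k$ successive operations. Then $\D$ can be computed in time $|\N|^{O(k^2)}$.

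\begin{lemma}
\label{lem:contexts}
Let $u$ be a node of a lazy witness.
\begin{itemize}
\item[(a)] The outcome of $u$, together with the atoms, deadlines and phases of its children, is an expansion of the context of $u$.
\item[(b)] The context of $u$ is in $\D$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Declare a child special if its subtree contains a mark, and choose its actual phase. The subtrees of a run of non-special children lie in one gap; choose the colours of that gap. We argue from the last child to the first. Step (1) gives the actual deadlines, because a subtree has a node with party $p$ only if its root has that party. Step (2) gives the actual phase by Lemma~\ref{lem:latest}(a), taking the child as $v$ and its whole subtree as $S$.

(b) For a node $v$, let $c(v)$ be the number of marks after $T_v$. Along the path from the root to $u$, this number never decreases and stays below $k$. So the path splits into at most $k$ segments on which $c$ is constant. Let $v$ and $v'$ be the first and last nodes of a segment. The part of $T_v$ after $T_{v'}$ has no marks. By Lemma~\ref{lem:latest}(b), one jump leads from the context of $v$ to that of $v'$. By (a), one expansion leads from the end of a segment to the start of the next. The root has context $(n_0,K)$, so fewer than $2k$ operations reach the context of $u$.
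\qed
\end{proof}

\subsection{The summarization algorithm}

\begin{proof}[of Theorem~\ref{thm:main}(a)]
For $(m,d)\in\D$ and $1\leq i\leq K$, we compute the least sets $V(m,d,i)\subseteq M^K$ closed under the following rule. Take an expansion of $(m,d)$, with outcome $r$ and triples $(m_l,d_l,i_l)$ for $1\leq l\leq j$, that produces only contexts in $\D$. If $i\leq i_l$ for all $l$ and $i\leq d(p)$ for all $p\in P_m$, then
\[
V(m,d,i)\ \supseteq\ \langle\lambda(m,r),i\rangle\cdot V(m_1,d_1,i_1)\cdots V(m_j,d_j,i_j).
\]
There are polynomially many sets and inclusions, and $M^K$ has constant size. So iteration from the empty sets takes polynomial time. We output the values of all profiles in $\bigcup_iV(n_0,K,i)$.

\medskip\noindent{\em Every output is in the summary.}
We claim that each element of $V(m,d,i)$ is the profile of a scheduled $m$-tree that meets $d$ and has root phase $i$. For the induction step, attach such trees for the triples $(m_l,d_l,i_l)$ to a root carrying $(m,r)$ in phase $i$. In the $l$-th tree, the nodes with party $p$ have phases between $i_l$ and $d_l(p)$. The number $d_l(p)$ is the root phase of the next tree involving $p$, or $d(p)$ if there is none. So the phases along $p$ never decrease and never exceed $d(p)$. This proves the claim, and Lemma~\ref{lem:phases} applies.

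\medskip\noindent{\em Every element of the summary is output.}
Take a lazy witness $(T,s)$ for it. By Lemma~\ref{lem:contexts} and induction from the leaves, the profile of $T_u$ lies in $V(n,d_u,s(u))$ for every node $u$, where $n$ is the atom of $u$. At the root this is the required statement.
\qed
\end{proof}

\section{Consequences and Limits}
\label{sec:cons}

\subsection{Model checking}

Let each step be labelled by a letter of a fixed alphabet $\Sigma$ or by the empty word. Every large step then spells a word. We specify properties of words in first-order logic, with letter predicates and the order on positions. A sentence is in $\Sigma_2$ if its quantifier prefix has the form $\exists^*\forall^*$, and in $\Pi_2$ if it has the form $\forall^*\exists^*$. A negotiation {\em satisfies} a sentence if all its large steps do.

\begin{theorem}
\label{thm:logic}
For every fixed $\Pi_2$ sentence, and every fixed sentence with only two variables, it can be decided in polynomial time whether a sound deterministic negotiation satisfies it. For some fixed $\Sigma_2$ sentence the problem is PSPACE-complete.
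\end{theorem}
\begin{proof}
Every two-variable sentence is equivalent to a $\Pi_2$ sentence \cite{TW98}. The words violating a $\Pi_2$ sentence form a finite union of languages $L=B_0^*a_1B_1^*\cdots a_tB_t^*$, with $a_i\in\Sigma$ and $B_i\subseteq\Sigma$ (see \cite{DGK08}). So it suffices to decide whether some large step spells a word of such an $L$.

Tag the letters so that the $2t+1$ parts of the expression use disjoint alphabets, and let $L'$ be the resulting language. Replace each outcome labelled by a letter with one copy for each of the $2t+1$ tags, all with the same successors. This preserves soundness and determinism. The new negotiation has a large step in $L'$ if and only if the old one has a large step in $L$. Membership in $L'$ depends only on the scattered subwords of length at most two. Hence its syntactic monoid is $\J$-trivial \cite{Simon75}, and Theorem~\ref{thm:main}(a) applies.

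For the last statement, take the sentence ``there are two $b$'s with no $a$ between them''. The negotiation of Section~\ref{sec:hard} satisfies it exactly on the negative instances.
\qed
\end{proof}

The positive part covers all temporal formulas built from ``eventually'' and ``always'', in the future and the past, with arbitrary nesting and Boolean connectives. These translate into two-variable sentences. It also covers the absence of any fixed positive Boolean combination of the gen/kill patterns $\Sigma^*aB^*b\Sigma^*$ studied in \cite{EMW17}.

\subsection{Workflow nets and topological sorting}

\begin{corollary}
Theorems~\ref{thm:main}(a) and \ref{thm:logic} give polynomial algorithms for the same problems on the complete firing sequences of sound free-choice workflow nets.
\end{corollary}
\begin{proof}
We use the known correspondence between the models \cite{DE16}. Add a transition from the sink to the source, with a neutral label. The resulting free-choice net is live and bounded \cite{Aalst98}. It is therefore covered by S-components \cite{DE95}, and a cover can be found in polynomial time \cite{KB92}. By liveness each component contains the source, so it always holds exactly one token.

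Take the components as agents, the clusters as atoms, and the transitions of a cluster as its outcomes. The parties of a cluster are the components that meet it, and each meets it in exactly one place. The clusters of the source and the sink are $n_0$ and $n_f$. This negotiation is sound and deterministic. Its large steps are the complete firing sequences, followed by the added transition.
\qed
\end{proof}

\begin{corollary}
\label{cor:cts}
Fix a finite monoid $M$. Deciding whether a directed acyclic graph with vertex labels in $M$ has a topological order with a given product is polynomial if $M\in\DS$, and NP-complete otherwise.
\end{corollary}
\begin{proof}
Make each vertex an atom with one outcome. For each edge $(u,v)$, add an agent visiting $n_0,u,v,n_f$, and for each vertex $u$ an agent visiting $n_0,u,n_f$. This negotiation is sound, and its large steps correspond to the topological orders. So Theorem~\ref{thm:main}(a) applies.

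Deciding whether some topological order spells a word of $(ab)^*$ is NP-hard \cite{AP18}. We may assume that the graph has as many $a$'s as $b$'s. For $M\notin\DS$, choose $a,b$ as in Section~\ref{sec:hard}, add a least vertex labelled $b$, and ask for the product $b$.
\qed
\end{proof}

\subsection{Two limits}

\noindent{\bf\em The degree must depend on the monoid.}
An algorithm for all $M\in\DS$ with running time $f(M)\,|\N|^{O(1)}$, for computable $f$, would imply $\mathrm{FPT}=\mathrm{W}[1]$. Given a graph and a number $t$, take for each vertex $u$ and each $i\leq t$ a left copy $(u,i)$ labelled $a_i$ and a right copy $(u,i)$ labelled $b_i$. Draw an edge from the left $(u,i)$ to the right $(v,j)$, unless $i=j$ and $u=v$, or $i\neq j$ and $u,v$ are adjacent. Some topological order has the scattered subword $b_1\cdots b_ta_1\cdots a_t$ if and only if the graph has a clique of size $t$. This condition on words has a $\J$-trivial syntactic monoid that depends only on $t$.

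\medskip\noindent{\bf\em Determinism cannot be relaxed to weak determinism.}
In the general model of \cite{ED13}, an agent may be ready for a set of atoms. A negotiation is {\em weakly deterministic} if the atoms of each such set have a common party that is never ready for two atoms. For sound, acyclic, weakly deterministic negotiations it is NP-hard to decide whether some large step spells a word of $a^*b^*$, although this language has a $\J$-trivial syntactic monoid.

To see this, take a formula in conjunctive normal form. Introduce an agent for each variable, one for each clause, and an agent $p_{c,l}$ for each literal $l$ of each clause $c$. The agent of a variable meets the agents of its literals, and they choose a truth value. It then meets the agents of the false literal in an atom labelled $b$. After that, or immediately if $l$ is true, $p_{c,l}$ is ready for $n_f$ and for an atom $n_{c,l}$ labelled $a$. The agent of clause $c$ privately chooses a literal $l$ and meets $p_{c,l}$ in $n_{c,l}$. Agents with nothing left to do go to $n_f$. This negotiation has the stated properties. All $a$'s can precede all $b$'s exactly when every clause chooses a true literal.

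\section{Conclusions}
\label{sec:conc}

We have classified summarization of sound deterministic negotiations for every finite monoid of shared transformers. Polynomial analysis does not require concurrent outcomes to commute. It is possible for all monoids in $\DS$, and every other monoid makes the problem PSPACE-complete.

Some questions remain. The degree of our polynomial comes from two applications of Ramsey's theorem and is far too large for direct use, so better bounds for common monoids would be valuable. Our classification concerns monoids, or equivalently all properties that a monoid recognizes. An individual property can be tractable although its monoid is not in $\DS$, as Theorem~\ref{thm:logic} shows, and we do not classify individual properties. Finally, as in \cite{ED13}, data never blocks an outcome in our model. The complexity of soundness with guards over a monoid in $\DS$ is left open.

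\medskip\noindent{\bf\em Related work.}
The closest result is the static analysis framework of Esparza, Muscholl and Walukiewicz \cite{EMW17}. It allows abstract domains that are infinite or grow with the negotiation, but requires invariance under swapping concurrent steps. We fix a finite domain and drop invariance, so neither result contains the other. Lemmas~\ref{lem:dom}--\ref{lem:trees} restate the dominating-atom property and the decomposition theory of \cite{EKMW18,EMW17}. The cycle argument in Lemma~\ref{lem:unique} has a forerunner in \cite{ED13}.

Amarilli and Paperman \cite{AP18} study the interleavings of a single partial order. They prove a dichotomy between NL and NP-completeness for aperiodic monoids, and show tractability for groups when the order is a disjoint union of chains. The use of $(ab)^*$ as the source of hardness outside $\DS$, and the use of Ramsey arguments for interleavings over groups, go back to their work. The new part of Corollary~\ref{cor:cts} is the polynomial bound for all of $\DS$ on arbitrary orders, which includes all groups. Muscholl and Walukiewicz \cite{MW22} note PSPACE-completeness for a regular property given as input. Section~\ref{sec:hard} obtains it for each fixed monoid outside $\DS$.

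\end{document}
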